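\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\hess}{{\rm hess}}
\newcommand{\dv}{\,d{\rm v}}
\newcommand{\cR}{\mathcal R}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}

\title[Curvature integrals under a lower Ricci bound]{Curvature integrals of non-collapsed manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C21; Secondary: 53C23, 42A55}
\keywords{Ricci curvature, curvature integral, Gromov-Hausdorff limit, Bakry-\'Emery Ricci curvature}

\begin{document}

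\begin{abstract}
We prove that in every dimension $n\ge 4$, lower bounds on the Ricci curvature and the volume do not bound the $L^1$-norm of the full curvature tensor, even for metrics which converge to the round sphere in $C^{1,\alpha}$. Thus Petrunin's curvature estimate does not extend to non-collapsed manifolds with Ricci curvature bounded below. We also construct non-collapsed Ricci limit spaces whose Ricci tensor is integrable, but whose curvature tensor is not a measure on any open set. Under a lower bound on the Bakry-\'Emery Ricci curvature, the same failure occurs for the scalar curvature, in every dimension $n\ge2$.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

In [Pe], Petrunin shows that a lower bound on the sectional curvature gives an upper bound for the integral of the scalar curvature $S$. Under this hypothesis $S$ controls the curvature tensor $\Rm$ pointwise, so his result can be stated as follows.

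\begin{theo}[{[Pe]}]\label{thm-pe}
Let $(M,g)$ be a complete $n$-dimensional Riemannian manifold with sectional curvature at least $-1$. Then for any $p\in M$,
$$\int_{B_p(1)}|\Rm|\dv\le C(n).$$
\end{theo}

Lebedeva-Petrunin [LP] further prove that along a non-collapsing convergent sequence of such manifolds, the curvature tensors converge weakly to a measure-valued tensor on the limit space.

For a lower bound on the Ricci curvature, the study of the scalar curvature integral goes back to a problem of Yau [Ya]. Without a volume assumption there is no bound [HZ], [Xu1]. The non-collapsed version [Na, Conjecture 2.18] has recently been established.

\begin{theo}[{[HHL, Theorem C]}]\label{thm-hhl}
Let $(M,g;p)$ be a complete $n$-dimensional Riemannian manifold, $n\ge3$, with
\begin{align}\label{class}
\Ric(g)\ge-(n-1)g\quad\text{and}\quad\vol(B_p(1))\ge v>0.
\end{align}
Then $\int_{B_p(1)}|\Ric|\dv\le C(n,v)$.
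\end{theo}

See also Jiang-Liu [JL] for K\"ahler manifolds, Qin [Qi] for $n=3$ and Xu [Xu2] for non-negative Ricci curvature. If the Ricci curvature in (\ref{class}) is also bounded above, then Jiang-Naber [JN] bound the whole tensor $\Rm$, even in $L^2$.

These results leave the question whether Theorem \ref{thm-pe} itself holds under (\ref{class}), namely whether
\begin{align}\label{question}
\int_{B_p(1)}|\Rm|\dv\le C(n,v).
\end{align}
For $n=3$ this is Theorem \ref{thm-hhl}, because $\Ric$ determines $\Rm$. There is a parallel question for limit spaces. They carry a curvature tensor in a distributional sense [Gi], and one may ask whether the curvature of a non-collapsed limit is a measure, as in [LP]. To our knowledge, both questions were open for $n\ge4$.

In this paper we give negative answers in all dimensions $n\ge 4$. In fact, (\ref{question}) fails near every smooth metric.

\begin{theo}\label{thm-main}
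Let $(M,g)$ be a Riemannian manifold of dimension $n\ge4$ with $\Ric(g)>Kg$ for some $K\in\mathbb R$, and let $U\subset M$ be a non-empty relatively compact open set. Let $\omega:[0,\infty)\to[1,\infty)$ be non-decreasing with $\omega(t)=o(\sqrt{\log t})$ as $t\to\infty$. Then there are smooth metrics $g_i$, each equal to $g$ outside a compact subset of $U$, such that
\begin{enumerate}
\item[i)] $\Ric(g_i)>Kg_i$;
\item[ii)] $g_i\to g$ in $C^{1,\alpha}$ for every $\alpha<1$, and $\Ric(g_i)\to\Ric(g)$ in $L^1$;
\item[iii)] $\displaystyle\int_U\frac{|\Rm(g_i)|}{\omega(|\Rm(g_i)|)}\dv_{g_i}\to\infty$.
\end{enumerate}
In particular, the $L^1$-norms of $\Rm(g_i)$ and of the Weyl tensor of $g_i$ on $U$ tend to infinity.
\end{theo}

As a consequence, there are metrics on $S^n$ with $\Ric\ge n-1$, almost maximal volume and arbitrarily large total curvature $\int|\Rm|$. There are also complete, almost Euclidean metrics on $\mathbb R^n$ with $\Ric>0$ whose curvature integrals over balls grow at any prescribed rate (cf. Corollaries \ref{cor-sphere} and \ref{cor-open}).

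A $C^1$ metric has a curvature tensor in the usual sense of distributions (cf. Section 4). By iterating Theorem \ref{thm-main}, we obtain

\begin{theo}\label{thm-limit}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge4$ with $\Ric(g)>Kg$. Then there is a metric $g_\infty$ on $M$, as close to $g$ in $C^1$ as we wish, such that
\begin{enumerate}
\item[i)] $g_\infty$ is the limit, in $C^{1,\alpha}$ for every $\alpha<1$, of smooth metrics $g_j$ with $\Ric(g_j)>Kg_j$;
\item[ii)] $\Ric(g_\infty)\in L^1(M)$;
\item[iii)] $\Rm(g_\infty)$ is not a Radon measure on any non-empty open set.
\end{enumerate}
\end{theo}

By i), $(M,g_\infty)$ is a non-collapsed Ricci limit space all of whose tangent cones are Euclidean. So the failure is not caused by singular points or by a change of topology.

Our last result concerns the Bakry-\'Emery Ricci curvature
$$\Ric^N(g,f)=\Ric(g)+\hess f-\frac{df\otimes df}{N-n},\qquad n<N\le\infty,$$
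where $f$ is a smooth function and the last term is omitted if $N=\infty$. Here even the analogue of Theorem \ref{thm-hhl} is false, however small $N-n$ and $|\nabla f|$ are.

\begin{theo}\label{thm-be}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge2$, and suppose that $\Ric^N(g,f)>Kg$.
\begin{enumerate}
\item[i)] There are smooth pairs $(g_i,f_i)$ with $\Ric^N(g_i,f_i)>Kg_i$, converging to $(g,f)$ in $C^{1,\alpha}$ for every $\alpha<1$, such that the integrals of both the positive and the negative part of $S(g_i)$ tend to infinity.
\item[ii)] There are smooth pairs $(g_j,f_j)$ with $\Ric^N(g_j,f_j)>Kg_j$, converging in $C^{1,\alpha}$ for every $\alpha<1$ to a pair $(g_\infty,f_\infty)$, such that $S(g_\infty)$ is not a Radon measure on any non-empty open set.
\end{enumerate}
\end{theo}

This gives collapsed Ricci limit surfaces whose Gauss curvature is nowhere a measure (cf. Corollary \ref{cor-surface}).

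The proofs insert a rapidly oscillating periodic tensor into the metric, which reduces the problem to a linear one. The failure of linear elliptic estimates in $L^1$ is classical [Or], [KK], and Theorem \ref{thm-be} is deduced from Ornstein's theorem. For Theorem \ref{thm-main} there is an extra difficulty: the Ricci tensor has to be bounded below and to satisfy the Bianchi identity. We meet both conditions by concentrating it near a family of hypersurfaces. Along these hypersurfaces its trace is constant, while its distribution between two tangential directions is given by a bounded oscillating function $b$. Away from the hypersurfaces, the Weyl tensor then behaves like the gradient of the harmonic extension of $b$. That a bounded harmonic function can have a non-integrable gradient goes back to Rudin [Ru]. We use a quantitative form of this fact, taking for $b$ a Riesz product with imaginary coefficients, a standard device in the theory of lacunary series (cf. [Zy]).

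Theorems \ref{thm-pe} and \ref{thm-hhl} are not used in the proofs. We do not decide whether (\ref{class}) implies a weak $L^1$ bound for $\Rm$.

The paper is arranged as follows. In Section 1 we solve the linear problem (cf. Proposition \ref{prop-linear}). In Section 2 we transfer periodic solutions to an arbitrary manifold (cf. Proposition \ref{prop-osc}). Theorems \ref{thm-main} and \ref{thm-limit} are proved in Sections 3 and 4, respectively. Section 5 treats the Bakry-\'Emery Ricci curvature.

\section{Periodic solutions of the linearized Ricci inequality}

We use the sign convention in which $R_{ijij}$, $i\neq j$, is positive on the sphere, so that $\Ric_{jl}=g^{ik}R_{ijkl}$. In any local coordinates,
\begin{align}\label{rm-formula}
R_{ijkl}(g)=\cR(g)_{ijkl}+g_{pq}\big(\Gamma^p_{jk}\Gamma^q_{il}-\Gamma^p_{ik}\Gamma^q_{jl}\big),
\end{align}
where $\cR$ is the linear operator on symmetric $2$-tensors given by
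$$\cR(h)_{ijkl}=\frac12\big(\partial_j\partial_kh_{il}+\partial_i\partial_lh_{jk}-\partial_i\partial_kh_{jl}-\partial_j\partial_lh_{ik}\big).$$
We denote its Euclidean traces by $\rho(h)_{jl}=\sum_i\cR(h)_{ijil}$ and $s(h)={\rm tr}\,\rho(h)$. Thus
\begin{align}\label{rho-formula}
\rho(h)_{jl}=\frac12\Big(\sum_i(\partial_j\partial_ih_{il}+\partial_l\partial_ih_{ij})-\Delta h_{jl}-\partial_j\partial_l\,{\rm tr}\,h\Big).
\end{align}

In this section all norms are Euclidean and $I$ is the Euclidean metric. A function on $\mathbb R^n$ is called periodic if it has period $2\pi$ in each variable, and $\langle F\rangle$ denotes the mean of a periodic function $F$.

\begin{defi}
Let $h$ be a smooth periodic symmetric $2$-tensor and $\varphi$ a smooth periodic function on $\mathbb R^n$. We call the pair $(h,\varphi)$ admissible if
$$\beta(h,\varphi):=\rho(h)+\partial^2\varphi\ge-I.$$
\end{defi}

The tensor $\beta=\beta(h,\varphi)$ has mean zero. For an admissible pair we have $|\beta|\le{\rm tr}(\beta+I)+\sqrt n$, and hence
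\begin{align}\label{beta-mean}
\langle|\beta|\rangle\le2n.
\end{align}
The function $\varphi$ will be needed only in Section 5. The main result of this section says that $\cR(h)$ satisfies no bound like (\ref{beta-mean}).

\begin{prop}\label{prop-linear}
Let $n\ge4$. For every integer $m\ge1$ there is an admissible pair $(h_m,0)$ such that
\begin{align}\label{linear-bounds}
\langle|\cR(h_m)|\rangle\ge\frac{\sqrt m}{16e^3}\quad\text{and}\quad\sup|\cR(h_m)|\le C(n)\,8^m.
\end{align}
\end{prop}

We first recall the Riesz product that we need.

\begin{lem}\label{lem-riesz}
For every $m\ge1$ there is a real trigonometric polynomial $b(y)=\sum_kb_ke^{\sqrt{-1}ky}$ such that
$$|b|\le1,\qquad b_0=0,\qquad\sum_k|b_k|\le2^m,\qquad b_{4^j}=\frac1{4\sqrt m}\quad(1\le j\le m).$$
\end{lem}

\begin{proof}
Put $\theta=m^{-1/2}$ and
$$P(y)=\prod_{j=1}^m\big(1+\sqrt{-1}\,\theta\cos4^jy\big),\qquad b=\frac12\,{\rm Im}\,P.$$
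Then $|P|\le(1+1/m)^{m/2}<2$, so $|b|\le1$. The integers $k=\sum_j\epsilon_j4^j$ with $\epsilon_j\in\{0,\pm1\}$ are distinct for distinct $(\epsilon_j)$. Expanding $P$ and $\overline P$, we see that for such $k$,
$$b_k=\frac12\,{\rm Im}\Big(\frac{\sqrt{-1}\,\theta}2\Big)^{\sum_j|\epsilon_j|},$$
and that all other coefficients vanish. Hence $b_0=0$, $b_{4^j}=\theta/4$ and $\sum|b_k|\le(1+\theta)^m\le2^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-linear}]
Choose a smooth periodic function $\mu$ on $\mathbb R$ such that
$$0\le\mu\le4^{m+1},\qquad\langle\mu\rangle=1,\qquad{\rm supp}\,\mu\subset[-4^{-m},4^{-m}]+2\pi\mathbb Z.$$
This is possible because $2\cdot4^{-m}\cdot4^{m+1}>2\pi$. Let $u$ be a periodic solution of $-u''=\mu-1$. For an integer $k\ne0$, put
$$w_k(x)=\frac1{2|k|}\int_{\mathbb R}e^{-|k||x-t|}\mu(t)\,dt.$$
Then $w_k$ is smooth and periodic, and $-w_k''+k^2w_k=\mu$. From the integral formula and this equation, we get
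\begin{align}\label{w-upper}
0\le k^2w_k\le4^{m+1},\qquad|kw_k'|\le4^{m+1},\qquad|w_k''|\le4^{m+1}.
\end{align}
With $b$ as in Lemma \ref{lem-riesz}, we define a real function by the finite sum
$$\psi(x_1,x_2)=\sum_{k\ne0}b_k\,w_k(x_1)\,e^{\sqrt{-1}kx_2}.$$
It satisfies $-\Delta\psi=\mu(x_1)b(x_2)$. Now set
\begin{align}\label{h-def}
h=h_m=\big(u(x_1)+\psi\big)\,dx_3^2+\big(u(x_1)-\psi\big)\,dx_4^2.
\end{align}

The coefficients of $h$ do not depend on $x_3,x_4$, so $\sum_i\partial_ih_{il}=0$. Also ${\rm tr}\,h=2u(x_1)$. Thus (\ref{rho-formula}) gives
$$\rho(h)=(\mu-1)\,dx_1^2+\frac{\mu(1+b)-1}2\,dx_3^2+\frac{\mu(1-b)-1}2\,dx_4^2,$$
where $\mu=\mu(x_1)$ and $b=b(x_2)$. Since $\mu\ge0$ and $|b|\le1$, the pair $(h,0)$ is admissible. By (\ref{w-upper}) and Lemma \ref{lem-riesz}, all second derivatives of $u$ and $\psi$ are bounded by $2^m4^{m+1}$. This proves the second inequality in (\ref{linear-bounds}).

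For the first one, we consider the component
$$\cR(h)_{2323}=-\frac12\partial_2^2\psi=\frac12\sum_{k\neq 0}b_k\,k^2w_k(x_1)\,e^{\sqrt{-1}kx_2}.$$
Fix $1\le j\le m$, and let $k=4^j$ and $x_1\in J_j:=[4^{-j},2\cdot4^{-j}]$. For $|t|\le4^{-m}$ we have $k|x_1-t|\le3$. It follows that
$$k^2w_k(x_1)\ge\frac k2\,e^{-3}\cdot2\pi=\pi e^{-3}4^j.$$
The mean of the modulus of a function is at least the modulus of any of its Fourier coefficients. Therefore
$$\frac1{2\pi}\int_0^{2\pi}|\cR(h)_{2323}|\,dx_2\ge\frac{\pi\,4^j}{8e^3\sqrt m},\qquad\forall~x_1\in J_j.$$
The intervals $J_1,\dots,J_m\subset[0,2\pi]$ are disjoint, and $J_j$ has length $4^{-j}$. Integrating in $x_1$, we obtain
$$\langle|\cR(h)|\rangle\ge\frac1{2\pi}\cdot m\cdot\frac{\pi}{8e^3\sqrt m}=\frac{\sqrt m}{16e^3}.$$
\end{proof}

\section{Oscillating perturbations of a metric}

In this section we insert an admissible pair into a given metric and potential. The important point is that the allowed amplitude $\delta_0$ and the constants $c,C$ below do not depend on the pair. Norms and integrals in the statement are taken with respect to $g$.

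\begin{prop}\label{prop-osc}
Let $(M,g)$ be an $n$-dimensional Riemannian manifold with $\Ric^N(g,f)>Kg$, where $n<N\le\infty$. Let $U\subset M$ be a non-empty relatively compact open set. Then there exist $\delta_0>0$ and constants $c,C>0$ depending only on $n$ with the following property. For any $0<\delta\le\delta_0$ and any admissible pair $(h,\varphi)$, there are smooth pairs $(g_\lambda,f_\lambda)$, defined for all large $\lambda$ and equal to $(g,f)$ outside a compact subset of $U$, such that $(g_\lambda,f_\lambda)\to(g,f)$ in $C^{1,\alpha}$ for every $\alpha<1$ as $\lambda\to\infty$, and
\begin{align}
\Ric^N(g_\lambda,f_\lambda)&>Kg_\lambda,\label{osc-1}\\
\int_U|\Ric^N(g_\lambda,f_\lambda)-\Ric^N(g,f)|\dv&\le C\delta\,\vol(U),\label{osc-2}\\
\sup_U|\Rm(g_\lambda)-\Rm(g)|&\le C\delta\,\big(\sup|\cR(h)|+1\big),\label{osc-3}\\
\int_U|\Rm(g_\lambda)-\Rm(g)|\dv&\ge c\delta\,\big(\langle|\cR(h)|\rangle-2\big)\vol(U),\label{osc-4}\\
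\int_U|S(g_\lambda)-S(g)|\dv&\ge c\delta\,\big(\langle|s(h)|\rangle-2\big)\vol(U).\label{osc-5}
\end{align}
If $\varphi=0$, then $f_\lambda=f$.
\end{prop}

\begin{proof}
Since $\overline U$ is compact, we can choose $\delta_0>0$ such that
\begin{align}\label{room}
\Ric^N(g,f)\ge(K+8\delta_0)g\quad\text{on }\overline U.
\end{align}
Fix $\delta\le\delta_0$ and $(h,\varphi)$. There is $r_0>0$, depending on $h$, such that in normal coordinates on any ball $B_p(r_0)$ with $p\in\overline U$, we have $\frac12I\le g\le2I$ and
\begin{align}\label{freeze}
\begin{split}
\big|g^{ik}(x)\cR(h)_{ijkl}(y)\,dx_jdx_l-\rho(h)(y)\big|&\le\frac12,\\
\big|g^{ik}(x)g^{jl}(x)\cR(h)_{ijkl}(y)-s(h)(y)\big|&\le\frac12,
\end{split}
\end{align}
for all $x$ in the ball and all $y\in\mathbb R^n$. Indeed, $\cR(h)$ is bounded, and $g^{ij}\to\delta_{ij}$ uniformly as $r_0\to0$. In the rest of the proof we use Euclidean norms and Lebesgue measure in these coordinates. They agree with those of $g$ up to factors depending only on $n$.

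By the Vitali covering theorem, there are finitely many geodesic balls $B_a$ of radii less than $r_0$, with disjoint closures contained in $U$, and strictly smaller concentric balls $B_a'$, such that
\begin{align}\label{vitali}
\sum_a\vol(B_a')\ge\frac12\vol(U).
\end{align}
Choose $\chi_a\in C_c^\infty(B_a)$ with $0\le\chi_a\le1$ and $\chi_a=1$ on $B_a'$. In normal coordinates on $B_a$, we put
$$g_\lambda=g+\delta\lambda^{-2}\chi_a(x)\,h_{ij}(\lambda x)\,dx_idx_j,\qquad f_\lambda=f+\delta\lambda^{-2}\chi_a(x)\,\varphi(\lambda x).$$
Outside these balls we leave $(g,f)$ unchanged. From now on only $\lambda$ varies, and the constants in $O(\cdot)$ may depend on all the other data.

The difference $(g_\lambda-g,f_\lambda-f)$ is $O(\lambda^{-1})$ in $C^1$ and $O(1)$ in $C^2$. Hence it is $O(\lambda^{\alpha-1})$ in $C^{1,\alpha}$, and $g_\lambda$ is a metric for large $\lambda$. Moreover, on $B_a$,
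\begin{align*}
\partial^2(g_\lambda-g)&=\delta\chi_a\,(\partial^2h)(\lambda x)+O(\lambda^{-1}),\\
\partial^2(f_\lambda-f)&=\delta\chi_a\,(\partial^2\varphi)(\lambda x)+O(\lambda^{-1}).
\end{align*}
The Christoffel symbols and $df$ change by $O(\lambda^{-1})$. Thus by (\ref{rm-formula}),
\begin{align*}
\Rm(g_\lambda)&=\Rm(g)+\delta\chi_a\,\cR(h)(\lambda x)+O(\lambda^{-1}),\\
\hess_{g_\lambda}f_\lambda&=\hess_gf+\delta\chi_a\,(\partial^2\varphi)(\lambda x)+O(\lambda^{-1}).
\end{align*}
We contract the first identity with $g_\lambda^{-1}=g^{-1}+O(\lambda^{-2})$ and use (\ref{freeze}). For large $\lambda$, this gives on $B_a$,
\begin{align}
|\Rm(g_\lambda)-\Rm(g)-\delta\chi_a\,\cR(h)(\lambda x)|&\le\delta,\label{err-rm}\\
|\Ric^N(g_\lambda,f_\lambda)-\Ric^N(g,f)-\delta\chi_a\,\beta(h,\varphi)(\lambda x)|&\le\delta,\label{err-ric}\\
|S(g_\lambda)-S(g)-\delta\chi_a\,s(h)(\lambda x)|&\le\delta.\label{err-s}
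\end{align}

Since $\beta(h,\varphi)\ge-I$ and $I\le2g$, we get from (\ref{room}) and (\ref{err-ric}),
$$\Ric^N(g_\lambda,f_\lambda)\ge(K+8\delta_0)g-2\delta I\ge(K+4\delta_0)g\quad\text{on }B_a.$$
As $g_\lambda\to g$ uniformly, (\ref{osc-1}) holds for large $\lambda$. The estimate (\ref{osc-3}) is immediate from (\ref{err-rm}).

Finally, for any continuous periodic function $F$ and any Euclidean ball $B$,
\begin{align}\label{average}
\lim_{\lambda\to\infty}\int_BF(\lambda x)\,dx=\langle F\rangle\,|B|.
\end{align}
Take $F=|\beta(h,\varphi)|$ and $B=B_a$. Then (\ref{beta-mean}) and (\ref{err-ric}) give (\ref{osc-2}) after summing over $a$. Taking instead $F=|\cR(h)|$ and $B=B_a'$, we see from (\ref{err-rm}) that for large $\lambda$,
$$\int_{B_a'}|\Rm(g_\lambda)-\Rm(g)|\,dx\ge\delta\big(\langle|\cR(h)|\rangle-2\big)|B_a'|.$$
Together with (\ref{vitali}), this proves (\ref{osc-4}). In the same way, (\ref{osc-5}) follows from (\ref{err-s}).
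\end{proof}

\section{$L^1$-integrals of the curvature tensor}

We now combine the two preceding sections. Here $f=0$, $\varphi=0$ and $N=\infty$, so that $\Ric^N$ is the usual Ricci tensor.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix an integer $i\ge2$ and put $\delta=\delta_0/i$. We apply Proposition \ref{prop-osc} to the pair $(h_m,0)$ of Proposition \ref{prop-linear}. For large $\lambda$ we have $\frac12g\le g_\lambda\le2g$. Hence, by (\ref{linear-bounds}), (\ref{osc-3}) and (\ref{osc-4}),
$$\int_U|\Rm(g_\lambda)|\dv_{g_\lambda}\ge c_1\delta\sqrt m-C_1,\qquad\sup_U|\Rm(g_\lambda)|\le C_18^m.$$
Here the norms are those of $g_\lambda$, and the constants $c_1,C_1>0$ are independent of $i$, $m$ and $\lambda$. Since $\omega$ is non-decreasing, it follows that
\begin{align}\label{omega-lower}
\int_U\frac{|\Rm(g_\lambda)|}{\omega(|\Rm(g_\lambda)|)}\dv_{g_\lambda}\ge\frac{c_1\delta\sqrt m-C_1}{\omega(C_18^m)}.
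\end{align}
By assumption, $\omega(C_18^m)=o(\sqrt m)$. So we can fix $m$ such that the right-hand side of (\ref{omega-lower}) is greater than $i$. Then we take $\lambda$ so large that the above estimates hold and
$$\|g_\lambda-g\|_{C^{1,1-1/i}}\le\frac1i,$$
and we put $g_i=g_\lambda$. Now i) is (\ref{osc-1}), ii) follows from the last inequality and (\ref{osc-2}), and iii) follows from (\ref{omega-lower}).

Since $\omega\ge1$, the $L^1$-norm of $\Rm(g_i)$ on $U$ tends to infinity. The Weyl tensor $W$ satisfies $|\Rm|\le|W|+C(n)|\Ric|$, and $\Ric(g_i)$ is bounded in $L^1(U)$. Thus the $L^1$-norm of $W(g_i)$ tends to infinity as well.
\end{proof}

\begin{cor}\label{cor-sphere}
For every $n\ge4$ there are smooth metrics $g_i$ on $S^n$ with $\Ric(g_i)\ge(n-1)g_i$, converging to the unit round metric in $C^{1,\alpha}$ for every $\alpha<1$, such that for a fixed point $p$,
$$\int_{B_p(1)}|\Rm(g_i)|\dv_{g_i}\to\infty.$$
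In particular, (\ref{question}) is false.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm-main} to the round metric with $U=B_p(1/2)$ and $K=(1-1/i)(n-1)$, $i\ge2$. Take a diagonal sequence, and multiply its $i$-th member by $1-1/i$.
\end{proof}

On a complete manifold with $\Ric\ge0$ and Euclidean volume growth, the quantity $r^{2-n}\int_{B_p(r)}|\Ric|\dv$ is bounded, by Theorem \ref{thm-hhl} and scaling. For $\Rm$ there is no restriction on the growth.

\begin{cor}\label{cor-open}
Let $n\ge4$, $0<\epsilon<1$, and let $F:[2,\infty)\to\mathbb R$ be non-decreasing. Then there is a smooth complete metric $g'$ on $\mathbb R^n$ with $\Ric(g')>0$ and $(1-\epsilon)^3I\le g'\le(1+\epsilon)I$ such that
$$\int_{B_0(r)}|\Rm(g')|\dv_{g'}\ge F(r),\qquad\forall~r\ge2.$$
\end{cor}

\begin{proof}
Let $g=dr^2+\phi(r)^2g_{S^{n-1}}$ with $\phi(r)=(1-\epsilon)r+\epsilon\arctan r$. This is a smooth metric on $\mathbb R^n$ with $(1-\epsilon)^2I\le g\le I$. Its sectional curvature is positive, because $\phi''<0$ and $0<\phi'<1$ for $r>0$, and $\phi'''(0)<0$. For each $k\ge1$, we use Theorem \ref{thm-main} with $K=0$ to modify $g$ on a compact subset of $U_k=\{k-1<|x|<k\}$. We can arrange that the resulting metric $g'$ satisfies $(1-\epsilon)g\le g'\le(1+\epsilon)g$ and
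$$\int_{U_k}|\Rm(g')|\dv_{g'}\ge F(2k+2),\qquad\forall~k\ge1.$$
The modifications have disjoint and locally finite supports, so $g'$ is smooth and $\Ric(g')>0$. If $2k\le r\le2k+2$, then $U_k\subset B_0(r)$. The corollary follows.
\end{proof}

\section{Curvature of limit spaces I: Case of Ricci curvature}

We begin with the curvature of a $C^1$ metric $g$. In (\ref{rm-formula}), the first term on the right is then a sum of first derivatives of continuous functions, and the second term is continuous. So (\ref{rm-formula}) defines $\Rm(g)$ as a distribution in each chart. It can be multiplied by a $C^1$ function $a$, using
$$a\,\partial_p\partial_qg_{ij}=\partial_p(a\,\partial_qg_{ij})-\partial_pa\,\partial_qg_{ij}.$$
This defines $\Ric(g)$, $S(g)$ and $S(g)\dv_g$. From these formulas we have at once

\begin{lem}\label{lem-cont}
If $g_i\to g$ in $C^1$, then $\Rm(g_i)$, $\Ric(g_i)$, $S(g_i)$ and $S(g_i)\dv_{g_i}$ converge as distributions to the corresponding quantities of $g$.
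\end{lem}

By smooth approximation, the lemma also shows that the definitions are independent of the chart.

\begin{proof}[Proof of Theorem \ref{thm-limit}]
We take all norms and pairings with respect to $g_0=g$, and use a fixed finite atlas for H\"older norms. Let $U_1,U_2,\dots$ be a list of the non-empty members of a countable basis of $M$, in which each member occurs infinitely often. Let $d_0>0$ be so small that every symmetric tensor within $C^1$-distance $d_0$ of $g$ lies between $\frac12g$ and $2g$.

We construct inductively smooth metrics $g_j$ with $\Ric(g_j)>Kg_j$, smooth $4$-tensors $T_j$ and numbers $d_j>0$. Suppose that $g_{j-1}$ and $d_0,\dots,d_{j-1}$ have been chosen. By Theorem \ref{thm-main} applied to $g_{j-1}$ and $U_j$, there is a smooth metric $g_j$ with $\Ric(g_j)>Kg_j$ such that
\begin{align}
\|g_j-g_{j-1}\|_{C^{1,1-1/(j+1)}}&\le2^{-j}\min\{d_0,\dots,d_{j-1}\},\label{it-1}\\
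\|\Ric(g_j)-\Ric(g_{j-1})\|_{L^1}&\le2^{-j},\label{it-2}\\
\int_{U_j}|\Rm(g_j)|\dv&>j.\label{it-3}
\end{align}
By (\ref{it-3}), there is a smooth tensor $T_j$ with compact support in $U_j$ such that $|T_j|\le1$ and $(\Rm(g_j),T_j)>j$. By Lemma \ref{lem-cont}, we can choose $d_j>0$ such that
\begin{align}\label{it-4}
(\Rm(g'),T_j)>j\quad\text{for every $C^1$ metric $g'$ with }\|g'-g_j\|_{C^1}\le d_j.
\end{align}
This completes the inductive step.

By (\ref{it-1}), the sequence $g_j$ converges in every $C^{1,\alpha}$, $\alpha<1$, to a metric $g_\infty$, and
$$\|g_\infty-g_j\|_{C^1}\le\sum_{l>j}2^{-l}d_j\le d_j,\qquad\forall~j\ge0.$$
As $d_0$ can be arbitrarily small, this proves i) and the closeness to $g$. By (\ref{it-2}), $\Ric(g_j)$ converges in $L^1$, and by Lemma \ref{lem-cont} its limit is $\Ric(g_\infty)$. This proves ii).

Suppose that $\Rm(g_\infty)$ is a Radon measure on a non-empty open set $V$. Choose a non-empty member $U$ of the basis with $\overline U\subset V$. Then $(\Rm(g_\infty),T)$ is bounded on the set of smooth tensors $T$ with support in $U$ and $|T|\le1$. On the other hand, $U_j=U$ for infinitely many $j$, and $(\Rm(g_\infty),T_j)>j$ by (\ref{it-4}). This contradiction proves iii).
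\end{proof}

\begin{rem}
The unboundedness of the curvature integrals does not depend on our choice of approximation. Let $g_j'$ be any sequence of smooth metrics converging to $g_\infty$ in $C^1$. Then $\int_V|\Rm(g_j')|\dv\to\infty$ for every non-empty open set $V$. Otherwise a subsequence of $\Rm(g'_j)$ would converge weakly to a measure on $V$, which equals $\Rm(g_\infty)$ by Lemma \ref{lem-cont}.
\end{rem}

\section{Curvature of limit spaces II: Case of Bakry-\'Emery Ricci curvature}

In this section the potential oscillates together with the metric. We use the following special case of Ornstein's theorem, for the linearly independent operators $\Delta$, $\partial_1^2-\partial_2^2$ and $\partial_1\partial_2$ on $\mathbb R^2$.

\begin{lem}[{[Or]}]\label{lem-or}
For any $L>0$ there is a real function $\varphi\in C_c^\infty(\mathbb R^2)$, vanishing outside the unit square, such that
$$\int|\partial_1^2\varphi-\partial_2^2\varphi|\,dx\le1,\qquad\int|\partial_1\partial_2\varphi|\,dx\le1,\qquad\int|\Delta\varphi|\,dx\ge L.$$
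\end{lem}

It gives the counterpart of Proposition \ref{prop-linear}.

\begin{lem}\label{lem-weighted}
For any $n\ge2$ and $A>0$ there is an admissible pair $(h,\varphi)$ on $\mathbb R^n$ with $\langle|s(h)|\rangle\ge A$.
\end{lem}

\begin{proof}
Take $\varphi(x_1,x_2)$ from Lemma \ref{lem-or} with $L=4\pi^2(A+4)$, and extend it periodically. The eigenvalues of $\partial^2\varphi$ on the $(x_1,x_2)$-plane are $\frac12\Delta\varphi\pm q$, where $q\ge 0$ and
$$q^2=\frac14(\partial_1^2\varphi-\partial_2^2\varphi)^2+(\partial_1\partial_2\varphi)^2.$$
We have $\langle q\rangle\le\frac12$ and $\langle|\Delta\varphi|\rangle\ge A+4$. The function $\nu=(q^2+\frac14)^{1/2}$ is smooth, with $\nu\ge q$ and $\langle\nu\rangle\le1$. Let $\sigma(x_1,x_2)$ be a periodic solution of
$$-\Delta\sigma=\nu-\langle\nu\rangle-\frac12\Delta\varphi,$$
which exists because the right-hand side has mean zero. Put $h=2\sigma(dx_1^2+dx_2^2)$. By (\ref{rho-formula}),
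$$\rho(h)=-\Delta\sigma\,(dx_1^2+dx_2^2).$$
Thus $\beta(h,\varphi)$ has the eigenvalues $\nu-\langle\nu\rangle\pm q\ge-1$ on the $(x_1,x_2)$-plane, and it vanishes in the other directions. So the pair is admissible. Finally, $s(h)=2(\nu-\langle\nu\rangle)-\Delta\varphi$, and hence $\langle|s(h)|\rangle\ge\langle|\Delta\varphi|\rangle-4\ge A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-be}]
Let $U\subset M$ be a non-empty open set. We apply Proposition \ref{prop-osc} with $\delta=\delta_0$ to the pairs of Lemma \ref{lem-weighted}. Choosing first $A$ and then $\lambda$ large, we get from (\ref{osc-1}) and (\ref{osc-5}) a sequence $(g_i,f_i)$ which converges to $(g,f)$ in every $C^{1,\alpha}$, $\alpha<1$, and satisfies
\begin{align}\label{be-step}
\Ric^N(g_i,f_i)>Kg_i,\qquad\int_U|S(g_i)|\dv_{g_i}\to\infty.
\end{align}
By Lemma \ref{lem-cont}, the integrals $\int_MS(g_i)\dv_{g_i}$ are bounded. So the positive and the negative part of $S(g_i)$ both have integrals tending to infinity. This proves i).

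For ii), we repeat the induction in the proof of Theorem \ref{thm-limit}, using (\ref{be-step}) in place of Theorem \ref{thm-main}. We require (\ref{it-1}) for both $g_j-g_{j-1}$ and $f_j-f_{j-1}$, and omit (\ref{it-2}). In (\ref{it-3}) and (\ref{it-4}) we replace $\Rm$ by $S$, and take for $T_j$ a test function. Then $(g_j,f_j)$ converges in every $C^{1,\alpha}$, $\alpha<1$, and $(S(g_\infty),T_j)>j$ for all $j$. As before, $S(g_\infty)$ is not a Radon measure on any non-empty open set.
\end{proof}

Lytchak-Stadler [LS] prove that a non-collapsed ${\rm RCD}(K,2)$ space is an Alexandrov space. In particular, the Gauss curvature of such a surface is a measure. This conclusion fails as soon as the dimension parameter exceeds $2$.

\begin{cor}\label{cor-surface}
For every $N>2$ there are a metric $g_\infty$ and a function $f_\infty$ on $S^2$, both of class $C^{1,\alpha}$ for every $\alpha<1$, such that
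\begin{enumerate}
\item[i)] $(S^2,g_\infty,e^{-f_\infty}\dv_{g_\infty})$ is an ${\rm RCD}(1,N)$ space;
\item[ii)] $(S^2,g_\infty)$ is a Gromov-Hausdorff limit of metrics on $S^2\times S^2$ with $\Ric\ge1$;
\item[iii)] the Gauss curvature of $g_\infty$ is not a Radon measure on any non-empty open set.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $N\le4$. Apply Theorem \ref{thm-be} ii) with $K=1$ to the round sphere of curvature $2$ and $f=0$. This gives iii). Each $(S^2,g_j,e^{-f_j}\dv_{g_j})$ is an ${\rm RCD}(1,N)$ space, and this condition is stable under measured Gromov-Hausdorff convergence (cf. [EKS], [GMS]). Hence i) holds.

For ii) we use a warped product, as in [Lo]. Let $w=\epsilon e^{-f_j/2}$ and consider the metric $g_j+w^2g_{S^2}$ on $S^2\times S^2$. Its Ricci tensor has no mixed terms. On the base it equals
$$\Ric(g_j)-\frac{2\,\hess\, w}w=\Ric^4(g_j,f_j)\ge\Ric^N(g_j,f_j)>g_j.$$
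On unit vectors tangent to the fibers it equals
$$\frac1{w^2}-\frac{\Delta w}w-\frac{|\nabla w|^2}{w^2},$$
which tends to infinity uniformly as $\epsilon\to0$ with $j$ fixed. Thus if $\epsilon=\epsilon_j\to0$ fast enough, these metrics have $\Ric>1$ and converge to $(S^2,g_\infty)$.
\end{proof}

\end{document}
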